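\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\divi}{\operatorname{div}}

\title[Curves with Symmetry]{Curves with Symmetry: a Brill--Noether theorem for ramified cyclic covers of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
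A family of curves with an automorphism of prime order $p$ is specified by the rotation numbers at the $b$ fixed points and by the genus $h$ of the quotient. We find all the fixed point data for which the general such curve satisfies the Brill--Noether theorem for every $h$. They are the data with $b=2$, for any $p$, and exactly nine others. The cases known before were the involutions with $2$, $4$ or $6$ fixed points.

The answer is governed by $K3$ surfaces. Invariant curves on $K3$ surfaces with a symplectic automorphism realize eleven data with $b\geq 3$, including our nine. For all other data with $b\geq 3$ we prove that Brill--Noether general curves can exist only for a set of $h$ of density zero. Nikulin's bounds $p\leq 7$ and $b\leq 24/(p+1)$ thus reappear in a statement about abstract curves.
\end{abstract}

\maketitle

\section{Ordinary Brill--Noether theory}\label{sec:ordinary}

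Let $X$ be a smooth connected projective curve of genus $g$ over $\CC$. The locus $W^r_d(X)\subset \Pic^d(X)$ of line bundles with at least $r+1$ independent sections has expected dimension
\[
\rho(g,r,d)=g-(r+1)(g-d+r).
\]

\begin{definition}
The curve $X$ is \emph{Brill--Noether general} if $\dim W^r_d(X)=\rho(g,r,d)$ whenever $r\geq 0$ and $g-d+r>0$, where a negative dimension means that the locus is empty. Otherwise $X$ is \emph{Brill--Noether special}.
\end{definition}

Generality is an open condition, and it is automatic for $g\leq 2$. A curve carrying a line bundle with $h^0\cdot h^1>g$ is special. The Brill--Noether theorem of Griffiths and Harris \cite{GH} says that Brill--Noether general curves exist in every genus. We recall the lower bound, which holds on all curves, and two sources of curves on which it is attained.

\subsection{Existence via intersection theory}

The following result is due to Kempf and to Kleiman and Laksov. See \cite[Ch.~VII]{ACGH} for the computation of the class and \cite[Thm.~14.4]{Fulton} for the statement about its support.

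\begin{theorem}\label{thm:KKL}
Let $r\geq0$, $g-d+r>0$ and $\rho(g,r,d)\geq 0$. On any smooth curve of genus $g$, the locus $W^r_d$ supports an algebraic cycle whose cohomology class in $\Pic^d$ is a positive rational multiple of $\theta^{(r+1)(g-d+r)}$, where $\theta$ is the class of the theta divisor. In particular $\dim W^r_d\geq\rho(g,r,d)$.
\end{theorem}

\subsection{Generality via cuspidal curves}

\begin{theorem}[Eisenbud--Harris \cite{EH}]\label{thm:EH}
Let $X_0$ be an integral rational curve whose singularities are $g$ ordinary cusps, in any position. Then the general fibre of any one-parameter smoothing of $X_0$ is Brill--Noether general.
\end{theorem}

Since it matters to us that both the cusps and the smoothing are arbitrary, we recall the deduction from \cite[Thm.~2.3]{EH}. That theorem states that Schubert varieties in $\operatorname{Gr}(r+1,H^0(\OO_{\PP^1}(d)))$ defined by orders of vanishing at distinct points of $\PP^1$ always meet in at most the expected dimension.

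The relative compactified Jacobian is proper \cite{AK}. It is therefore enough to bound by $\rho(g,r,d)$ the dimension of the locus of rank one torsion free sheaves of degree $d$ on $X_0$ with $h^0\geq r+1$. Such a sheaf is the direct image of a line bundle of degree $d-k$ on a partial normalization with $g-k$ cusps. As $\rho(g-k,r,d-k)=\rho(g,r,d)-k$, we need only consider line bundles.

A line bundle of degree $d$ on $X_0$ is given by choosing, over each cusp, a line in the two-dimensional space of $1$-jets of $\OO_{\PP^1}(d)$. Its sections are the sections of $\OO_{\PP^1}(d)$ whose jets lie in these lines. Let $V$ be an $(r+1)$-dimensional space of such sections. At a given cusp, either the jets of $V$ span the line or they all vanish. In the first case $V$ satisfies a Schubert condition of codimension $r$ and determines the line. In the second case $V$ satisfies a Schubert condition of codimension $2r+2$ and the line adds one parameter. The total dimension is thus at most $(r+1)(d-r)-gr=\rho(g,r,d)$.

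\subsection{Generality via $K3$ surfaces}

Lazarsfeld \cite{Laz} found Brill--Noether general curves on $K3$ surfaces. We use Bayer's form of the result, which applies to every smooth member of the linear system.

\begin{theorem}[{\cite[Thm.~1.1 and \S5]{Bayer}}]\label{thm:Bayer}
Let $H$ be an ample divisor on a $K3$ surface $S$ such that $H^2$ divides $H\cdot D$ for every divisor $D$ on $S$. Then every smooth curve in $|H|$ is Brill--Noether general.
\end{theorem}

\section{Brill--Noether theory for curves with an automorphism}\label{sec:results}

Let $\sigma$ be an automorphism of $X$ of prime order $p$ with $b$ fixed points. Let
\[
\pi:X\to C=X/\langle\sigma\rangle
\]
be the quotient map, let $h$ be the genus of $C$, and let $x_1,\dots,x_b\in C$ be the branch points. We ask when $X$ can be Brill--Noether general.

\subsection{Types}

The function field of $X$ is obtained from that of $C$ by adjoining a root of $y^p=f$. We have
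\[
\divi f\equiv m_1x_1+\dots+m_bx_b \pmod p,\qquad m_i\in\FF_p^{\times},\qquad \sum_i m_i=0.
\]
If $\sigma^*y=\zeta y$, then $\sigma$ rotates the tangent line over $x_i$ by $\zeta^{1/m_i}$, the exponent being taken in $\FF_p$.

\begin{definition}
The \emph{type} of $(X,\sigma)$ is $m=(p;m_1,\dots,m_b)$, taken up to reordering the $m_i$ and multiplying them by a common element of $\FF_p^\times$. We let $\HH(m)$ be the set of $h\geq0$ for which some Brill--Noether general curve has an automorphism of type $m$ with quotient of genus $h$.
\end{definition}

We write $1^k$ for the entry $1$ repeated $k$ times. The case $b=1$ does not occur. By Riemann--Hurwitz,
\begin{equation}\label{eq:genus}
g=ph+g_0,\qquad\text{where}\quad g_0=\tfrac12(b-2)(p-1).
\end{equation}

\begin{remark}
The curves with given $m$ and $h$ form an irreducible subvariety of $M_g$, and for $g\geq4$ the union of these subvarieties is the singular locus of $M_g$ \cite{Cornalba}. So $h\in\HH(m)$ means that the general curve in the corresponding subvariety is Brill--Noether general. In that case the subvariety lies in no Brill--Noether divisor.
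\end{remark}

\begin{definition}\label{def:K3type}
Set
\[
\mu(2)=(1^8),\qquad \mu(3)=(1^6),\qquad \mu(5)=(1,1,2,2),\qquad \mu(7)=(1,2,3).
\]
A type is a \emph{$K3$ type} if $p\leq7$ and it can be obtained from $\mu(p)$ by deleting some entries and changing some signs.
\end{definition}

For $b\geq2$ these are exactly the types of smooth invariant curves on $K3$ surfaces with a symplectic automorphism of order $p$ (Remark~\ref{rem:K3type}). There are eleven $K3$ types with $b\geq3$. We call $(2;1^8)$ and $(3;1^6)$ the \emph{borderline types}. The other nine are
\begin{equation}\label{eq:nine}
\begin{gathered}
(2;1^4),\quad (2;1^6),\\
(3;1,1,1),\quad(3;1,1,2,2),\quad(3;1,1,1,1,2),\quad(3;1,1,1,2,2,2),\\
(5;1,1,3),\quad(5;1,2,3,4),\quad(7;1,2,4).
\end{gathered}
\end{equation}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $m$ be a type with $b\geq2$.
\begin{enumerate}
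\item If $b=2$, or if $m$ is one of the nine types \eqref{eq:nine}, then $\HH(m)$ contains every $h\geq0$.
\item The set $\HH(2;1^8)$ contains no even number, and $\HH(3;1^6)$ contains no $h\equiv1\pmod 3$.
\item For every other type, $\HH(m)$ has density zero. It is empty if $b\geq9$.
\end{enumerate}
\end{theorem}

The following two corollaries are immediate.

\begin{corollary}\label{cor:classification}
For a type $m$ with $b\geq2$, the following are equivalent.
\begin{enumerate}
\item The general cover of type $m$ is Brill--Noether general for every $h$.
\item The same holds for all sufficiently large $h$.
\item Either $b=2$, or $m$ is one of the nine types \eqref{eq:nine}.
\end{enumerate}
\end{corollary}

\begin{corollary}
If $b\geq3$ and $\HH(m)$ has positive upper density, then $m$ is a $K3$ type. In particular $p\leq7$ and $b\leq 24/(p+1)$.
\end{corollary}

\begin{remark}
The closest earlier results concern double covers. Bud \cite{Bud1} proved Theorem~\ref{thm:main}(1) for $(2;1^2)$. D'Evangelista and Lelli-Chiesa \cite{DLC} treated $(2;1^2)$, $(2;1^4)$ and $(2;1^6)$ by specializing to Nikulin surfaces, and Section~\ref{sec:K3} extends their strategy to odd $p$. For $(2;1^2)$ and $(2;1^4)$ the stronger Gieseker--Petri property is known \cite{Bud1,Bud2}. Unramified covers were studied by Aprodu and Farkas \cite{AF} and by Schwarz \cite{Schwarz}. To our knowledge, the cases with $p$ odd and the completeness of the list are new.
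\end{remark}

\begin{remark}
Corollary~\ref{cor:classification} is a complete classification, but we do not determine $\HH(m)$ exactly for the types outside it. We do not know whether the borderline types are general for the values of $h$ left open by part (2), nor whether the sets in part (3) are always finite.
\end{remark}

Part (1) is proved in Section~\ref{sec:two} for $b=2$ and in Section~\ref{sec:K3} for the nine types. Part (3) is proved in Section~\ref{sec:special}, where we construct invariant line bundles with $h^0\cdot h^1>g$. Part (2) is among the examples in Section~\ref{sec:examples}. Throughout, $[x]\in\{0,\dots,p-1\}$ denotes the least non-negative residue of $x$ modulo $p$.

\section{Motivating example of two fixed points}\label{sec:two}

When $b=2$ there is one type for each $p$, namely $(p;1,-1)$, and $g=ph$. This case rests on the fact that Theorem~\ref{thm:EH} needs no general position hypothesis, so that it applies to a symmetric curve. We will use Theorem~\ref{thm:Bayer} in the same way. A related degeneration appears in \cite{Schwarz}.

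\begin{proposition}
For every prime $p$, the set $\HH(p;1,-1)$ contains all $h\geq0$.
\end{proposition}

\begin{proof}
We may assume that $g=ph\geq3$. Let $G=\ZZ/p$ act on $\PP^1$ by $z\mapsto\zeta z$. Choose $h$ free orbits and make each of their points into an ordinary cusp. This gives a rational curve $X_0$ with $g$ cusps and an action of $G$ whose fixed points are the smooth points $0$ and $\infty$.

The curve $X_0$ is a reduced local complete intersection with no nonzero vector fields. It therefore has a smooth universal deformation space, on which $G$ acts. The tangent space of this deformation space surjects equivariantly onto $\bigoplus_z T^1_z$, the sum of the spaces of first order deformations of the cusps.

Since $G$ permutes the cusps freely, $\bigoplus_zT^1_z$ contains an invariant vector each of whose components is the deformation $v^2=u^3+t$. We lift it to an invariant tangent vector. The $G$-fixed locus of the deformation space is smooth, so this vector is tangent to an arc in the fixed locus.

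Over the arc we obtain a smoothing of $X_0$ with a fibrewise action of $G$. Each nearby fibre has exactly two fixed points, so its quotient has genus $h$ by \eqref{eq:genus}. The general fibre is Brill--Noether general by Theorem~\ref{thm:EH}.
\end{proof}

\section{Invariant curves on $K3$ surfaces (the general types)}\label{sec:K3}

\subsection{Overview}

In this section we prove the following result. Together with Theorem~\ref{thm:Bayer} it gives Theorem~\ref{thm:main}(1) for the nine types, the cases with $g\leq1$ being trivial.

\begin{theorem}\label{thm:K3}
Let $m$ be a $K3$ type with $b\geq2$, and let $h\geq0$ be such that $g=ph+g_0\geq2$. There exist a projective $K3$ surface $S$, a symplectic automorphism $\sigma$ of $S$ of order $p$, and a smooth connected ample invariant curve $X\subset S$ of type $m$ with quotient of genus $h$. If $m$ is not borderline, they can be chosen so that $X^2$ divides $X\cdot D$ for every divisor $D$ on $S$.
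\end{theorem}

We first construct the minimal resolution $\Shat$ of $S/\langle\sigma\rangle$ and the quotient curve on it, and then recover $S$ as a cyclic cover. On $\Shat$ the class of the quotient curve is the sum of a class orthogonal to the exceptional curves and a fractional combination of those curves, and the second summand records the type. For involutions, this description of $\Pic(\Shat)$ is due to Garbagnati and Sarti \cite{GS}. It is applied to invariant curves in \cite[\S4]{BP} and \cite{DLC}. For the lattices that occur for odd $p$, see \cite{GS2,GP}.

\subsection{The exceptional lattice}

We recall some facts due to Nikulin \cite{Nik1}. Symplectic automorphisms of prime order $p$ of projective $K3$ surfaces exist exactly for $p\leq7$, and they have
\[
\nu=24/(p+1)
\]
fixed points. Fix one example for each $p$. The minimal resolution of its quotient is a $K3$ surface, whose second cohomology lattice we call $\Lambda$.

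The exceptional curves form $\nu$ disjoint chains $E_{i,1},\dots,E_{i,p-1}$, and they span a root lattice $R\cong A_{p-1}^{\oplus\nu}$ in $\Lambda$. The primitive closure $M$ of $R$ contains $R$ with index $p$. It is generated by $R$ and the class defining the cyclic cover,
\begin{equation}\label{eq:eta}
\eta=\frac1p\sum_{i=1}^{\nu}\sum_{k=1}^{p-1}[k\mu_i]\,E_{i,k},\qquad \mu_i\in\FF_p^\times .
\end{equation}
Reversing the numbering of the $i$-th chain replaces $\mu_i$ by $-\mu_i$.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item Up to order and signs, $(\mu_1,\dots,\mu_\nu)$ is the tuple $\mu(p)$ of Definition~\ref{def:K3type}.
\item Every vector of square $-2$ in $M$ lies in $R$.
\item The lattice $M^\perp\subset\Lambda$ contains a hyperbolic plane $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is nothing to prove for $p\leq3$. The generator $\frac1p\sum_k kE_{i,k}$ of the discriminant group of the $i$-th chain has square $-(p-1)/p$. Since $\eta^2$ is an integer, $\sum_i\mu_i^2=0$ in $\FF_p$. For $p=5$ this forces the four squares to be $1,1,4,4$. For $p=7$ it forces the three squares to be $1,4,2$.

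(2) In our fixed example such a vector is effective up to sign. It is orthogonal to the pullback of an ample class on the quotient, so it is a combination of exceptional curves.

(3) The lattice $M^\perp$ is even and indefinite, of rank $22-\nu(p-1)=2\nu-2$. Its discriminant group has the same order as that of $M$, which is $p^{\nu-2}$. It is therefore generated by at most $\nu-2$ elements. By \cite[Cor.~1.13.5]{Nik2}, an even indefinite lattice splits off $U$ if its rank exceeds the minimal number of generators of its discriminant group by at least $3$. This holds here because $\nu\geq3$.
\end{proof}

Let $m$ and $h$ be as in Theorem~\ref{thm:K3}. By Lemma~\ref{lem:M}(1) we may number and orient the chains so that
\[
m=(p;\mu_1,\dots,\mu_b).
\]
Put $\omega_i=\frac1p\sum_k(p-k)E_{i,k}$. Then $\omega_i\cdot E_{i,1}=-1$, the class $\omega_i$ is orthogonal to all the other exceptional classes, and $\omega_i^2=-(p-1)/p$.

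\subsection{The quotient curve}

\begin{proposition}\label{prop:Shat}
There is a projective $K3$ surface $\Shat$, with an isometry $H^2(\Shat,\ZZ)\cong\Lambda$, such that:
\begin{enumerate}
\item the $E_{i,k}$ are the classes of smooth rational curves;
\item $\Shat$ contains a smooth connected curve $C$ of genus $h$ which has intersection number $1$ with each of $E_{1,1},\dots,E_{b,1}$ and is disjoint from the other $E_{i,k}$;
\item $\Pic(\Shat)=M+\ZZ C$, and the class $\gamma=C+\sum_{i\leq b}\omega_i$ is nef and orthogonal to $M$, with $\gamma^2=(2g-2)/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The lattice.} The intersection numbers in (2) define a homomorphism $R\to\ZZ$. Its rational extension sends $\eta$ to $\frac1p\sum_{i\leq b}[\mu_i]$, which is an integer because the entries of a type sum to zero. So it extends to $M$. Since $M$ is primitive in the unimodular lattice $\Lambda$, it is given by pairing with some $c_0\in\Lambda$.

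Let $u_1,u_2$ be a basis of $U\subset M^\perp$ with $u_1^2=u_2^2=0$ and $u_1\cdot u_2=1$. As $\Lambda=U\oplus U^\perp$, we may assume that $c_0\in U^\perp$. Put $c=c_0+u_1+tu_2$, where $t\in\ZZ$ is chosen so that $c^2=2h-2$, and put
\[
P=M+\ZZ c .
\]
If $x\in\Lambda$ lies in $P\otimes\QQ$, then $x-(x\cdot u_2)c$ lies in $M\otimes\QQ$ and hence in $M$. Thus $P$ is primitive.

The projection of $c$ orthogonal to $M$ is $\gamma=c+\sum_{i\leq b}\omega_i$, and
\[
\gamma^2=2h-2+\frac{b(p-1)}p=\frac{2g-2}p>0 .
\]
So $P$ has signature $(1,\nu(p-1))$ and rank at most $19$. We also note that
\begin{equation}\label{eq:degree}
\gamma^\perp\cap P=M,\qquad \gamma\cdot c=\gamma^2,\qquad \gamma\cdot P=\gamma^2\,\ZZ .
\end{equation}

\emph{The surface.} By the surjectivity of the period map, there is a marked $K3$ surface $\Shat$ with $\Pic(\Shat)=P$, and it is projective. After changing the marking by a sign and by reflections in roots of $P$, we may assume that $\gamma$ is nef. For these standard facts see \cite[Ch.~7, 8]{Huy}.

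The irreducible curves orthogonal to $\gamma$ are $(-2)$-curves, and they form a base of the root system of $\gamma^\perp\cap P$. By \eqref{eq:degree} and Lemma~\ref{lem:M}(2), this is the root system of $R$. The Weyl group of $R$ fixes $\gamma$ and acts transitively on bases. We may therefore change the marking again so that these curves are exactly the $E_{i,k}$.

\emph{The curve.} We have $c^2=2h-2$ and $\gamma\cdot c>0$, so Riemann--Roch gives $\dim|c|\geq h$. By \eqref{eq:degree}, every member of $|c|$ has the form $D_0+Z$, where $D_0$ is an integral curve and $Z$ is an effective combination of the $E_{i,k}$.

If $Z\neq0$, then $c\cdot Z\geq0$ and $Z^2\leq-2$. Hence
\[
D_0^2=c^2-2c\cdot Z+Z^2\leq 2h-4,\qquad \dim|D_0|=\tfrac12D_0^2+1\leq h-1 .
\]
There are only countably many $Z$, so some member of $|c|$ has $Z=0$ and is integral.

If $h=0$, this member is a smooth rational curve. If $h\geq1$, then $|c|$ is base point free, since it contains an integral curve of non-negative square \cite{SD}. Its general member is then smooth and connected. In both cases we obtain the curve $C$.
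\end{proof}

\subsection{The cyclic cover}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
A multiple of $\gamma$ defines a contraction $\Shat\to\Sbar$ of the $\nu$ chains to singular points of type $A_{p-1}$. The image $\overline C$ of $C$ pulls back to $\gamma$, so it is an ample $\QQ$-Cartier divisor.

Since $\eta\in\Pic(\Shat)$, there is a rational function $f$ with
\[
\divi f=\sum_{i,k}[k\mu_i]E_{i,k}-pD_\eta ,
\]
where $D_\eta$ is a divisor of class $\eta$ whose support does not contain $C$. Let $\tau:S\to\Sbar$ be the normalization of $\Sbar$ in the extension $y^p=f$, and let $\sigma$ generate the Galois group.

The map $\tau$ is \'etale over the smooth locus. Over a small punctured neighbourhood of a singular point the cover is connected, because $\mu_i\neq0$. The local fundamental group is $\ZZ/p$, so this is the universal cover, and $S$ is smooth. The holomorphic $2$-form pulls back to a nowhere vanishing invariant form on $S$. Moreover
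\[
e(S)=p(24-\nu p)+\nu=(p+1)\nu=24 .
\]
Thus $S$ is a projective $K3$ surface and $\sigma$ is symplectic.

Let $X=\tau^*\overline C$, a reduced ample divisor. The divisor of $f|_C$ is congruent modulo $p$ to $\sum_{i\leq b}\mu_ix_i$, where $x_i=C\cap E_{i,1}$. So $X$ is irreducible, and its normalization is a cover of $C$ of type $m$, which has genus $g$. On the other hand $X^2=p\gamma^2=2g-2$, so the arithmetic genus of $X$ is also $g$. Hence $X$ is smooth.

Finally, let $D$ be a divisor on $S$. The divisor $\tau_*D$ is Cartier, since it is defined locally by the norm of an equation of $D$. Its pullback to $\Shat$ is an element of $\Pic(\Shat)$ orthogonal to $M$. It therefore equals $a\gamma$ for an integer $a$, and
\[
X\cdot D=\overline C\cdot\tau_*D=a\gamma^2=\frac ap\,X^2 .
\]
It remains to show that $p$ divides $a$.

We have $a\sum_{i\leq b}\omega_i=a\gamma-aC\in M$, so this class is congruent to $j\eta$ modulo $R$ for some $j\in\FF_p$. Comparing the coefficients of $E_{i,1}$ gives, in $\FF_p$,
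\[
j\mu_i=-a\quad(i\leq b),\qquad j\mu_i=0\quad(i>b).
\]
If $p\nmid a$, then $j\neq0$, so $b=\nu$ and all the $\mu_i$ are equal. By Lemma~\ref{lem:M}(1), this happens only for the two borderline types.
\end{proof}

\begin{remark}\label{rem:K3type}
Conversely, let $X$ be a smooth connected invariant curve on a $K3$ surface with a symplectic automorphism of order $p$. At each fixed point on $X$, the curve is an axis in suitable linearizing coordinates. Its quotient therefore meets the corresponding chain transversally in an end component. By \eqref{eq:eta}, the entries of its type are $\pm\mu_i$ for distinct indices $i$, so it has $K3$ type.
\end{remark}

\section{Invariant line bundles (the special types)}\label{sec:special}

\subsection{Overview}

In this section we prove Theorem~\ref{thm:main}(3). When $b$ is large, it is enough to pull back pencils from $C$.

\begin{lemma}\label{lem:nine}
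If $b\geq9$, then $\HH(m)$ is empty.
\end{lemma}

\begin{proof}
Here $g_0>3p-3$. If $h$ is even, then $C$ has a pencil of degree $(h+2)/2$, and its pullback has $\rho=2p-2-g_0<0$. If $h$ is odd, then $W^1_{(h+3)/2}(C)$ has positive dimension. Since $\pi^*$ has finite fibres, $W^1_{p(h+3)/2}(X)$ also has positive dimension, while $\rho=3p-2-g_0\leq0$.
\end{proof}

For smaller $b$ we twist by the fixed points as well. The direct image of an invariant line bundle on $X$ is a sum of $p$ line bundles on $C$, whose degrees depend on the type. Beauville \cite{Beauville} used this splitting for $p=2$ to find vanishing thetanulls. We impose Brill--Noether conditions on all $p$ summands at once, and this reduces the theorem to a problem about residues modulo $p$.

\subsection{Witnesses}

For $s=(s_1,\dots,s_b)\in\{0,\dots,p-1\}^b$ and $j\in\FF_p$, put
\[
|s|=\sum_is_i,\qquad c_j(s)=\frac1p\sum_{i=1}^b\big([jm_i+s_i]-s_i\big).
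\]
These are integers, and they satisfy
\begin{equation}\label{eq:sumc}
c_0(s)=0,\qquad \sum_jc_j(s)=\tfrac12b(p-1)-|s| .
\end{equation}
Given integers $\alpha=(\alpha_j)_{j\in\FF_p}$, put
\[
\beta_j=\alpha_j+c_j(s),\qquad A=\sum_j\alpha_j,\qquad B=\sum_j\beta_j,
\]
and
\begin{equation}\label{eq:delta}
\delta=AB-p\sum_j\alpha_j\beta_j=-\sum_{\{j,k\}}(\alpha_j-\alpha_k)(\beta_j-\beta_k),
\end{equation}
where the last sum is over unordered pairs. The second expression shows that $\delta$ does not change if we add one constant to all the $\alpha_j$ and another to all the $\beta_j$.

\begin{definition}
The pair $(s,\alpha)$ is a \emph{witness} for $m$ if $\delta>g_0$. It is \emph{primitive} if $A$ and $B$ are not both divisible by $p$.
\end{definition}

\begin{proposition}\label{prop:witness}
Let $(s,\alpha)$ be a witness for $m$. Let $u,v$ be integers with $\alpha_j+u\geq0$ and $\beta_j+v\geq0$ for all $j$, and suppose that
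\begin{equation}\label{eq:factor}
ph+\delta=(A+pu)(B+pv).
\end{equation}
Then $h\notin\HH(m)$. If the witness is primitive, then $\HH(m)$ has density zero.
\end{proposition}

\begin{proof}
Let $\pi:X\to C$ be any cover of type $m$ with quotient of genus $h$, and let $P_i$ be the point over $x_i$. Decomposing into eigenspaces for $\sigma$ gives
\[
\pi_*\OO_X\Big(\sum_is_iP_i\Big)=\bigoplus_{j=0}^{p-1}\OO_C(D_j)\,y^j,\qquad
D_j=\Big\lfloor\frac{j\divi f+\sum_is_ix_i}{p}\Big\rfloor .
\]
Since $\divi f$ has degree zero, $\deg D_j=-c_j(s)$.

Write $\alpha_j'=\alpha_j+u$ and $\beta_j'=\beta_j+v$. By \eqref{eq:delta}, the hypothesis \eqref{eq:factor} says that
\[
\sum_j\alpha_j'\beta_j'=h .
\]
Let $e=u-v+h-1$. For $L\in\Pic^e(C)$ we have $\chi(L(D_j))=\alpha'_j-\beta'_j$. Consider the loci
\[
Z_j=\{L\in\Pic^e(C):h^0(L(D_j))\geq\alpha_j'\}=\{L\in\Pic^e(C):h^1(L(D_j))\geq\beta_j'\}.
\]
If $\alpha_j'\beta_j'=0$, then $Z_j$ is all of $\Pic^e(C)$. Otherwise it is a translate of a Brill--Noether locus of expected codimension $\alpha_j'\beta_j'\leq h$. By Theorem~\ref{thm:KKL}, in both cases $Z_j$ supports a cycle whose class is a positive multiple of $\theta^{\alpha'_j\beta'_j}$.

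The intersection product of these cycles is supported on $\bigcap_jZ_j$, and its class is a positive multiple of $\theta^h\neq0$. Hence some $L$ lies in every $Z_j$. The line bundle $\mathcal L=\pi^*L\otimes\OO_X(\sum_is_iP_i)$ then satisfies
\[
h^0(\mathcal L)\,h^1(\mathcal L)\geq(A+pu)(B+pv)=ph+\delta>g ,
\]
so $X$ is Brill--Noether special.

Now suppose that $p\nmid A$; the case $p\nmid B$ is the same. Let $\ell=A+pu$ be a prime, with $u$ so large that all $\alpha_j+u\geq0$. Suppose that $\ell$ divides $ph+\delta$. Since $\delta\equiv AB\pmod p$, the cofactor has the form $B+pv$, and all $\beta_j+v\geq0$ once $h$ is large.

So, apart from finitely many elements, $\HH(m)$ avoids one residue class modulo $\ell$. By the Chinese remainder theorem, its upper density is at most $\prod(1-1/\ell)$ for any finite set of such primes. The sum of $1/\ell$ over the primes $\ell\equiv A\pmod p$ diverges by Dirichlet's theorem, so the density is zero.
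\end{proof}

In view of Lemma~\ref{lem:nine}, Theorem~\ref{thm:main}(3) now follows from the next statement, which occupies the rest of this section.

\begin{proposition}\label{prop:arith}
A type with $3\leq b\leq8$ which has no primitive witness is a $K3$ type.
\end{proposition}

\subsection{Three constructions}

For $p=2$, every type with $b\leq8$ is a $K3$ type. From now on $p$ is odd, and we write
\[
q=\tfrac12(p-1),\qquad g_0=(b-2)q,\qquad n_j=c_j(0)=\frac1p\sum_i[jm_i].
\]
For $j\neq0$ we have $n_j+n_{-j}=b$.

\begin{lemma}\label{lem:constructions}
Write $c_j=c_j(s)$.
\begin{enumerate}
\item For $\alpha_j=-\lfloor c_j/2\rfloor$ we have
\[
\delta=\sum_{\{j,k\}}\Big\lfloor\frac{(c_j-c_k)^2}4\Big\rfloor .
\]
If some $c_j$ is odd, or if $p\nmid bq-|s|$, then $A$ and $B$ are not both divisible by $p$.
\item Suppose that $c_j=0$ for all $j$ in a set $T\subset\FF_p$ with $a$ elements. If $\alpha$ is the indicator function of $T$, then $A=a$ and $\delta=a(g_0+a-1-|s|)$.
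\item Let $w\in\ZZ^b$ satisfy $|w_i|<p$, $\sum_iw_i=0$, and $w_i\equiv tm_i\pmod p$ for some $t\neq0$. If $\sum_i|w_i|<g_0+2$, then $m$ has a primitive witness.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $\beta_j=\lceil c_j/2\rceil$. The integers $-(\alpha_j-\alpha_k)$ and $\beta_j-\beta_k$ have sum $c_j-c_k$ and differ by at most one. Their product is therefore $\lfloor(c_j-c_k)^2/4\rfloor$. Further, $B-A=bq-|s|$ by \eqref{eq:sumc}, and $A+B$ is the number of odd $c_j$, which is less than $p$ because $c_0=0$.

(2) By \eqref{eq:delta} and \eqref{eq:sumc},
\[
\delta=a\sum_{j\notin T}(c_j-1)=a\,(bq-|s|-p+a),
\]
and $bq-p=g_0-1$.

(3) Take $s_i=\max(0,-w_i)$. Then $2|s|=\sum_i|w_i|$ and $c_t(s)=\frac1p\sum_iw_i=0$. Part (2) with $T=\{0,t\}$ gives $A=2$ and $\delta=2g_0+2-2|s|>g_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:arith}}

Suppose that $m$ has no primitive witness.

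\smallskip
\emph{First reductions.} Take $s=0$, $\alpha_0=2$, and $\alpha_j=0$ for $j\neq0$. Then $A=2$ and
\[
\delta=2\sum_{j\neq0}(n_j-2)=2(b-4)q .
\]
This exceeds $g_0$ if $b>6$, so $b\leq6$. For $p=3$, every type with $b\leq6$ is a $K3$ type. We may therefore assume that $p\geq5$.

Next apply Lemma~\ref{lem:constructions}(1) with $s=0$. If $b$ is odd, then one of $n_1,n_{-1}$ is odd. If $b$ is $4$ or $6$, then $p\nmid bq$. In either case a witness would be primitive, so $\delta\leq g_0$. Since $\lfloor n^2/4\rfloor\geq n-1$, the pairs $\{0,j\}$ already contribute at least $\sum_{j\neq0}(n_j-1)=g_0$ to $\delta$. The pairs $\{j,-j\}$ must then contribute nothing, which means that
\begin{equation}\label{eq:balanced}
|2n_j-b|\leq1\qquad\text{for all }j\neq0 .
\end{equation}

\smallskip
\emph{The cases $b=4$ and $b=6$.} By \eqref{eq:balanced}, $n_j=b/2$ for all $j\neq0$. We use the character argument familiar from the terminal lemma \cite{MS}. For an odd character $\psi$ of $\FF_p^\times$,
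\[
0=\sum_{j\neq0}\psi(j)n_j=B_{1,\psi}\sum_i\overline{\psi}(m_i),\qquad B_{1,\psi}=\frac1p\sum_{k=1}^{p-1}k\,\psi(k).
\]
The generalized Bernoulli number $B_{1,\psi}$ is nonzero \cite[Ch.~4]{Washington}. So the function $x\mapsto\#\{i:m_i=x\}$ is orthogonal to all odd characters, and it is even. The entries of $m$ therefore fall into pairs $(x,-x)$.

Choose one pair and scale $m$ so that this pair is $(1,-1)$. Represent each of the other pairs by integers $(k,-k)$ with $1\leq k\leq q$. The resulting vector $w$ has
\[
\sum_i|w_i|\leq2+(b-2)q=g_0+2 .
\]
By Lemma~\ref{lem:constructions}(3) equality holds, so every $k$ equals $q\equiv-\frac12$. The first pair was arbitrary, so the ratio of entries from any two different pairs is $\pm\frac12$.

If $b=4$, a ratio and its inverse are both $\pm\frac12$. Then $4=\pm1$ in $\FF_p$, so $p=5$ and $m=(5;1,2,3,4)$, a $K3$ type. If $b=6$, comparison with the first pair shows that the ratio between the second and third pairs is $\pm1$. This gives $2=\pm1$, which is impossible for $p\geq5$.

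\smallskip
\emph{The case $b=3$.} The vectors $w\in\ZZ^3$ with $\sum_iw_i=0$ whose reduction modulo $p$ is a multiple of $(m_1,m_2,m_3)$ form a lattice. In the coordinates $(w_1,w_2)$ it has index $p$ in $\ZZ^2$, and the hexagon $\max_i|w_i|\leq N$ has area $3N^2$.

Choose a nonzero $w$ in this lattice for which $N=\max_i|w_i|$ is minimal. Minkowski's theorem gives $3N^2\leq4p$. In particular $N<p$, so $w$ is nonzero modulo $p$ and no $w_i$ vanishes. As $\sum_i|w_i|=2N$, Lemma~\ref{lem:constructions}(3) gives $2N\geq q+2$. Thus
\[
\frac{p+3}4\leq N\leq\sqrt{\frac{4p}3}.
\]
This forces $p\leq13$, and $(p,N)$ must be $(5,2)$, $(7,3)$ or $(13,4)$. Up to order and sign, $w$ is then $(1,1,-2)$, $(1,2,-3)$ or $(1,3,-4)$ respectively, since $(2,2,-4)$ is excluded by minimality. The first two give the $K3$ types $(5;1,1,3)$ and $(7;1,2,4)$.

The third gives $(13;1,3,9)$. For this type take $s=(0,1,4)$. Then $c_0=c_1=c_4=0$, and Lemma~\ref{lem:constructions}(2) gives $A=3$ and $\delta=9>6=g_0$. This is a primitive witness, so the type is excluded.

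\smallskip
\emph{The case $b=5$.} We must reach a contradiction. By \eqref{eq:balanced}, $n_j\in\{2,3\}$ for $j\neq0$. The set $J=\{j\neq0:n_j=2\}$ contains exactly one element of each pair $\pm j$. For each $i$ put
\[
K_i=\{k:1\leq k\leq q,\ -k\in m_iJ\},\qquad \Delta_i=\sum_{k\in K_i}(p-2k).
\]
The set $m_iJ$ is obtained from $\{1,\dots,q\}$ by replacing each $k\in K_i$ by $p-k$. Hence $\sum_{j\in J}[jm_i]=\frac12q(q+1)+\Delta_i$. The sum of the left side over $i$ is $p\sum_{j\in J}n_j=2pq$, so
\begin{equation}\label{eq:sumDelta}
\sum_{i=1}^5\Delta_i=\tfrac12\,q(3q-1).
\end{equation}

We now bound each $\Delta_i$. Fix $e$ with $1\leq e\leq q$, and let $z$ be the number of elements of $K_i$ that are at most $e$. Take $s_i=e$, with all other entries of $s$ zero. Then $c_j=n_j-1$ for the $e$ values of $j$ with $[jm_i]\geq p-e$, and $c_j=n_j$ otherwise. Exactly $z$ of those $e$ values lie in $J$.

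So among the $j\neq0$, there are $z$ with $c_j=1$ and $q-e+z$ with $c_j=3$, and the rest have $c_j=2$. Lemma~\ref{lem:constructions}(1) gives
\[
\delta=g_0-e+z(q-e+z).
\]
If $z\geq1$ then some $c_j$ is odd, so a witness would be primitive. We conclude that
\begin{equation}\label{eq:z}
z(q-e+z)\leq e .
\end{equation}

Taking $e=q$ gives $|K_i|^2\leq q$. Taking $e=\min K_i$, if $K_i$ is nonempty, gives $p-2k\leq q$ for all $k\in K_i$. Thus $\Delta_i$ is a sum of $|K_i|\leq\sqrt q$ distinct odd numbers, each at most $q$, and so
\[
\Delta_i\leq|K_i|\,(q-|K_i|+1).
\]

If $q\geq12$, then $\sum_i\Delta_i\leq5q\sqrt q<\frac12q(3q-1)$, contrary to \eqref{eq:sumDelta}. If $q=5$, then \eqref{eq:z} with $z=2$ shows that a second element of $K_i$ can only be $5$, so $\Delta_i\leq5+1$. For the primes $11\leq p\leq23$ we obtain
\[
\begin{array}{c|ccccc}
q&5&6&8&9&11\\ \hline
\text{upper bound for }\sum_i\Delta_i&30&50&70&105&135\\
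\frac12q(3q-1)&35&51&92&117&176
\end{array}
\]
and each column contradicts \eqref{eq:sumDelta}.

There remain $p=5$ and $p=7$, where $|K_i|\leq1$ and $1\notin K_i$. For $p=5$, the $\Delta_i$ lie in $\{0,1\}$ and sum to $5$. For $p=7$, they lie in $\{0,1,3\}$ and sum to $12$. In both cases $K_i=\{2\}$ for at least four indices $i$.

For these indices, $m_iJ$ is $\{1,3\}$ if $p=5$ and $\{1,3,5\}$ if $p=7$. Neither set is preserved by a nontrivial element of $\FF_p^\times$, so four of the $m_i$ are equal. After scaling, $m=(p;1,1,1,1,p-4)$. But then $n_1=1$, which contradicts \eqref{eq:balanced}.

\smallskip
This proves Proposition~\ref{prop:arith}, and with it Theorem~\ref{thm:main}(3). \qed

\section{Additional Examples}\label{sec:examples}

\subsection{The borderline types}

We prove Theorem~\ref{thm:main}(2) by applying Proposition~\ref{prop:witness} with $s=0$ and $u=0$.

For $(2;1^8)$ we have $g_0=3$ and $(c_0,c_1)=(0,4)$. Take $\alpha=(2,0)$, so that $\beta=(2,4)$ and $\delta=4$. For $v\geq-2$, Equation~\eqref{eq:factor} reads $2h+4=2(6+2v)$. This excludes every even $h\geq0$.

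For $(3;1^6)$ we have $g_0=4$ and $(c_0,c_1,c_2)=(0,2,4)$. Take $\alpha=(2,1,0)$, so that $\beta=(2,3,4)$ and $\delta=6$. For $v\geq-2$, Equation~\eqref{eq:factor} reads $3h+6=3(9+3v)$. This excludes every positive $h\equiv1\pmod3$, and the proof of Theorem~\ref{thm:main} is finished.

\subsection{Two types of order seven}

The numbers $p$, $b$ and $h$ alone do not decide whether a cover is Brill--Noether general. The types $(7;1,2,4)$ and $(7;1,1,5)$ both have $g=7h+3$. The general cover of the first type is Brill--Noether general for every $h$.

For the second type take $s=(0,0,2)$, so that $(c_0,\dots,c_6)=(0,0,1,1,1,2,2)$. Lemma~\ref{lem:constructions}(2) with $T=\{0,1\}$ gives $A=2$, $B=9$ and $\delta=4$, and we may take any $u\geq0$ and $v\geq-1$. So every cover of this type is special whenever $g+1=7h+4$ has a positive divisor congruent to $2$ modulo $7$. This includes all even $h$.

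\subsection{Unramified covers}

Proposition~\ref{prop:witness} also applies when $b=0$. Here $g_0=1-p$, and $\alpha=0$ is a witness with $\delta=0$. Taking $u=1$ and $v=h/p$ shows that every connected \'etale cyclic cover of degree $p$ is Brill--Noether special when $p$ divides $h$. For $p=2$ this is known \cite{AF}. Allowing $b=0$ therefore adds no type to Corollary~\ref{cor:classification}.

\appendix

\section{Table of the $K3$ types with $b\geq3$}

\begin{center}
\begin{tabular}{llll}\toprule
Type & $g$ & Example with $h=0$ & General cover\\ \midrule
$(2;1^4)$ & $2h+1$ & elliptic curve & general for all $h$\\
$(2;1^6)$ & $2h+2$ & curve of genus $2$ & general for all $h$\\
$(3;1,1,1)$ & $3h+1$ & Fermat cubic & general for all $h$\\
$(3;1,1,2,2)$ & $3h+2$ & $y^2=x^6+1$ & general for all $h$\\
$(3;1,1,1,1,2)$ & $3h+3$ & $y^3=x^4+1$ & general for all $h$\\
$(3;1,1,1,2,2,2)$ & $3h+4$ & $y^3=(x^3-1)/(x^3+1)$ & general for all $h$\\
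$(5;1,1,3)$ & $5h+2$ & $y^2=x^5+1$ & general for all $h$\\
$(5;1,2,3,4)$ & $5h+4$ & Bring's curve & general for all $h$\\
$(7;1,2,4)$ & $7h+3$ & Klein quartic & general for all $h$\\ \midrule
$(2;1^8)$ & $2h+3$ & $y^2=x^8+1$ & special if $2\mid h$\\
$(3;1^6)$ & $3h+4$ & $y^3=x^6+1$ & special if $3\mid h-1$\\ \bottomrule
\end{tabular}
\end{center}

\end{document}
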